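# A short proof that derivations controlling Lip f give a differentiable structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schioppa proved that a doubling metric measure space has a measurable differentiable structure of dimension at most $N$ if $N$ derivations control the pointwise Lipschitz constant. We give a self-contained proof of about half a page, including the construction of the charts. It uses neither doubling, nor the Leibniz rule, nor any continuity of the derivations. It also gives an explicit formula for the differential.

## 1. The theorem and its known proofs

Let $(X,\rho)$ be a metric space with a $\sigma$-finite Borel measure $\mu$. Write $\mathrm{Lip}(X)$ for the real Lipschitz functions, $\mathrm{Lip}_b(X)$ for the bounded ones, and $L(f)$ for the Lipschitz constant. The Euclidean norm is $|\cdot|$. The pointwise upper Lipschitz constant, denoted $£f(x)$ in [S1], is

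$$p_x(f)=\lim_{r\downarrow0}\ \sup_{0<\rho(x,y)<r}\frac{|f(y)-f(x)|}{\rho(x,y)},\qquad \sup\emptyset=0 .$$

A *chart of dimension $k\ge0$* is a measurable set $W$ together with a tuple $\varphi\in\mathrm{Lip}(X)^k$ such that each $f\in\mathrm{Lip}(X)$ has a unique $df\in L^\infty(W;\mathbb R^k)$ satisfying

$$p_x\big(f-df(x)\cdot\varphi\big)=0\quad\text{for a.e. }x\in W.$$

A *measurable differentiable structure of dimension at most $N$* is a countable family of charts of dimension at most $N$ that covers almost all of $X$. Measurable subsets of charts are charts, so the charts can be made disjoint.

A *derivation* [We] is a bounded, weak\* continuous linear map $\mathrm{Lip}_b(X)\to L^\infty(\mu)$ that obeys the Leibniz rule. The main theorem of [S1] (Theorem 5.9 in the arXiv text) is the following.

**Theorem A (Schioppa).** *Let $\mu$ be doubling. Suppose there are derivations $D_1,\dots,D_N$ and an a.e. positive $\lambda\in L^\infty(\mu)$ such that, for each Lipschitz $f$,*

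$$\max_j|D_jf(x)|\ge\lambda(x)\,p_x(f)\quad\text{for a.e. }x.$$

*Then $X$ has a measurable differentiable structure of dimension at most $N$.*

In [S1], $\lambda$ is called "nowhere vanishing". Positivity is what is meant and used there.

### Previous work

Gong [Go] proved the theorem under a two-sided inequality. Schioppa's proof of Theorem A has four ingredients:

1. The Lebesgue differentiation theorem and precise representatives of the $D_jf$.
2. An approximation lemma for these representatives. Half of that lemma is a converse inequality, proved using locality and the theorems of Egorov, Lusin and McShane. Only the other half is essential.
3. A measurable choice of linear relations, made through projective space.
4. The theorem of Cheeger and Keith [Ch, Ke], quoted without proof, that a bound on the number of infinitesimally independent functions yields a differentiable structure.

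The simplest proofs of ingredient 4 that I know are those of Kleiner and Mackay [KM, §4] and of Bate, Kangasniemi and Orponen [BKO, §2]. The first has separate arguments for existence, uniqueness and measurability of $df$. The second treats pointwise existence and uniqueness. Neither addresses boundedness of $df$, which the definition above requires.

There are later and deeper characterizations of differentiability in [Ba, S2, BES], some with no doubling assumption. They rest on the theory of Alberti representations.

### What is new

Let $L^0(\mu;\mathbb R^N)$ be the space of measurable maps $X\to\mathbb R^N$ modulo equality a.e.

**Theorem 1.** *Let $\mu$ be $\sigma$-finite. Suppose $D:\mathrm{Lip}_b(X)\to L^0(\mu;\mathbb R^N)$ is linear and, for each $f\in\mathrm{Lip}_b(X)$,*

$$p_x(f)\le|Df(x)|\quad\text{for a.e. }x.\tag{1}$$

*Then $X$ has a measurable differentiable structure of dimension at most $N$. The charts $(W,\varphi)$ can be chosen so that, for each $f\in\mathrm{Lip}(X)$ and a.e. $x\in W$,*

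$$|df(x)|\le p_x(f),\qquad (df(x))_i=\inf_{q\in\mathbb Q^k}\big(q_i+p_x(f-q\cdot\varphi)\big).\tag{2}$$

Doubling measures are $\sigma$-finite, so Theorem A is the special case $D=\lambda^{-1}(D_1,\dots,D_N)$.

The proof replaces the condition "$\varphi$ is independent at $x$" by the normalized inequality $|c|\le p_x(c\cdot\varphi)$ for all $c$. Unlike independence, this can be tested on rational $c$. It therefore combines directly with the almost-everywhere hypothesis (1), and ingredients 1–3 reduce to the single line (3) below. The same normalization gives inequality (4), from which uniqueness, boundedness and measurability of $df$ all follow.

Several ideas are borrowed. Using maximal independent tuples as coordinates is due to Cheeger and Keith. Countable dense sets of coefficients are used in [KM, S1]. Quantitative lower bounds for $p_x(c\cdot\varphi)$ appear in [Ch, BS] as a property of suitably refined charts; here they are used to construct the charts. The infimum in (2) is modelled on the Hahn–Banach and McShane extension formulas.

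Section 2 is the whole proof. Sections 3 and 4 are supplements.

## 2. Proof of Theorem 1

We use two elementary facts.

**(a)** Each $p_x$ is a seminorm on $\mathrm{Lip}(X)$. The number $p_x(f)$ is at most $L(f)$ and depends only on $f$ near $x$. It is Borel in $x$, because for fixed $r$ the supremum in its definition is lower semicontinuous in $x$.

**(b)** Any family of measurable sets has a countable subfamily whose union contains each member of the family up to a null set. To see this, replace $\mu$ by an equivalent finite measure and take a countable subfamily whose union has the largest measure. The maximum is attained by merging a maximizing sequence of subfamilies.

For $\varphi\in\mathrm{Lip}(X)^k$ put

$$U_\varphi=\{x:\ |c|\le p_x(c\cdot\varphi)\ \text{ for all }c\in\mathbb R^k\}.$$

Seminorms on $\mathbb R^k$ are continuous, so it suffices to test $c\in\mathbb Q^k$. Hence $U_\varphi$ is Borel. For $k=0$ it is all of $X$.

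**Step 1: $U_\varphi$ is null when $k=N+1$.** Let $\varphi^m$ be $\varphi$ with each component truncated to $[-m,m]$. Then $U_\varphi\subset\bigcup_{m\in\mathbb N}U_{\varphi^m}$ by (a), so we may assume that $\varphi$ is bounded. Fix any representatives of the $D\varphi_i$. By (1) and linearity, a.e. $x\in U_\varphi$ satisfies

$$|c|\le p_x(c\cdot\varphi)\le\Big|\sum_{i=1}^{N+1} c_i\,D\varphi_i(x)\Big|\tag{3}$$

for all $c$ in the countable set $\mathbb Q^{N+1}$, and hence by continuity for all $c\in\mathbb R^{N+1}$. No point has this property, because no linear map $\mathbb R^{N+1}\to\mathbb R^N$ is injective. So $U_\varphi$ is null.

**Step 2: the cover.** For $0\le k\le N+1$, use (b) to choose a countable $\Phi_k\subset\mathrm{Lip}(X)^k$ such that $E_k=\bigcup_{\varphi\in\Phi_k}U_\varphi$ contains each $U_\psi$, $\psi\in\mathrm{Lip}(X)^k$, up to a null set. We have $E_0=X$, and $E_{N+1}$ is null. Therefore the countably many sets

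$$W=U_\varphi\setminus E_{k+1}\qquad(0\le k\le N,\ \varphi\in\Phi_k)$$

cover almost all of $X$.

**Step 3: each $(W,\varphi)$ is a chart.** Let $f\in\mathrm{Lip}(X)$. By the choice of $E_{k+1}$, the Borel set $W_f=W\setminus\bigcup_{m\in\mathbb N}U_{(m\varphi,\,mf)}$ has full measure in $W$.

Let $x\in W_f$. The seminorm $(c,t)\mapsto p_x(c\cdot\varphi+tf)$ on $\mathbb R^{k+1}$ is not a norm, since otherwise an integer multiple of it would dominate the Euclidean norm. So it vanishes at some $(c,t)\neq0$, and $t\ne0$ because $x\in U_\varphi$. Thus $a(x)=-c/t$ satisfies $p_x(f-a(x)\cdot\varphi)=0$. Using $x\in U_\varphi$ again, we get

$$|a(x)-q|\ \le\ p_x\big((a(x)-q)\cdot\varphi\big)\ =\ p_x(f-q\cdot\varphi)\qquad\text{for all }q\in\mathbb R^k.\tag{4}$$

This gives the three remaining properties.

* *Uniqueness.* If $p_x(f-q\cdot\varphi)=0$, then $q=a(x)$.
* *Boundedness.* Taking $q=0$ gives $|a(x)|\le p_x(f)\le L(f)$.
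* *Measurability.* The quantity $q_i+p_x(f-q\cdot\varphi)$ is at least $a_i(x)$, and tends to $a_i(x)$ as $q\to a(x)$. So $a_i$ is the countable infimum of Borel functions in (2).

Hence $df=a$ is the required differential. ∎

## 3. The hypothesis is also necessary

Suppose $X$ has a differentiable structure with disjoint charts $(W,\varphi)$ of dimension at most $N$. On $W$ set $Df=L(\varphi)\,df$, padded with zeros to lie in $\mathbb R^N$. Uniqueness of differentials makes $D$ linear, and a.e. on $W$,

$$p_x(f)=p_x(df(x)\cdot\varphi)\le L(\varphi)\,|df(x)|=|Df(x)|.$$

So for any $\sigma$-finite measure, a structure of dimension at most $N$ exists **if and only if** some linear map into $L^0(\mu;\mathbb R^N)$ satisfies (1).

## 4. The two companion theorems

The arXiv text of [S1] announces two further theorems. For completeness we give short proofs of both.

In this section $X$ is separable, as it is whenever $\mu$ is doubling. Let $\mathrm{Der}(U)$ be the $L^\infty(U)$-module of derivations of a measurable set $U$. We use three standard facts about Lipschitz algebras (see [We] and [Go, §2]).

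* A sequence in $\mathrm{Lip}_b(X)$ converges weak\* exactly when it is norm bounded and converges pointwise.
* Weak\* continuity of a derivation can be tested on sequences. This follows from the Krein–Šmulian theorem, since the predual is separable.
* Restriction identifies $\chi_U\mathrm{Der}(X)$ with $\mathrm{Der}(U)$.

**Theorem 2 (choice of coordinates).** *Suppose $X$ has a measurable differentiable structure in which, on each chart, the components of $f\mapsto df$ are derivations. Suppose a finite or countable set $\{g_n\}$ generates a weak\* dense subalgebra of $\mathrm{Lip}_b(X)$. Then the chart functions can be chosen among the $g_n$.*

*Proof.* Fix a chart $(W,\varphi)$ of dimension $k\ge1$. Let $P(x)$ be the orthogonal projection of $\mathbb R^k$ onto the orthogonal complement of the span of all the $dg_n(x)$. It is measurable in $x$ by the Gram–Schmidt process.

The components of $f\mapsto P\,df$ are derivations that kill every $g_n$. Their kernels are weak\* closed subalgebras, so they vanish. The truncation of $\varphi_i$ to $[-m,m]$ has differential $e_i$ a.e. on $W\cap\{|\varphi_i|<m\}$. Hence $P=0$ a.e.

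It follows that almost all of $W$ is covered by countably many sets $V=\{x\in W:|\det A(x)|>1/m\}$, where $A$ has columns $dg_{n_1},\dots,dg_{n_k}$. Both $A$ and $A^{-1}$ are essentially bounded on $V$. Put $g=(g_{n_1},\dots,g_{n_k})$. For a.e. $x\in V$,

$$p_x(f-b\cdot g)=p_x\big(f-(A(x)b)\cdot\varphi\big)\qquad\text{for all }b\in\mathbb R^k,\ f\in\mathrm{Lip}(X).$$

So $A^{-1}df$ is the unique differential of $f$ with respect to $g$, and $(V,g)$ is a chart. ∎

**Theorem 3 (free modules).** *Suppose that, for every $U$ of positive measure, each $L^\infty(U)$-independent subset of $\mathrm{Der}(U)$ has at most $N$ elements. Then, up to a null set, $X=X_0\sqcup\dots\sqcup X_N$, where $\mathrm{Der}(X_k)$ is free of rank $k$ whenever $X_k\neq\emptyset$.*

*Proof.* Steps 2 and 3 apply to any vector space with seminorms $p_x$ that are measurable in $x$. We apply them to $\mathrm{Der}(X)$.

By separability, the unit ball of $\mathrm{Lip}_b(X)$ contains a sequence $(h_n)$ that is sequentially dense for pointwise convergence. For each $\delta$ in a Hamel basis of $\mathrm{Der}(X)$, choose representatives of the $\delta h_n$ bounded by $\|\delta\|$, and extend this choice linearly. Then $p_x(\delta)=\sup_n|\delta h_n(x)|$ is a seminorm for each $x$ and is measurable in $x$. For $a_i\in L^\infty(\mu)$ we have

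$$\|\delta\|=\operatorname*{ess\,sup}_x\,p_x(\delta),\qquad p_x\Big(\sum a_i\delta_i\Big)=p_x\Big(\sum a_i(x)\delta_i\Big)\ \text{ for a.e. }x.\tag{5}$$

The first identity follows from weak\* continuity of $\delta$ and weak\* lower semicontinuity of the $L^\infty$ norm. The second follows from the definition.

By (5), a tuple $\varphi$ of derivations is independent over $L^\infty(U_\varphi)$. So $U_\varphi$ is null for tuples of length $N+1$. Steps 2 and 3 now partition almost all of $X$ into countably many sets $W\subset U_\varphi$, with $\varphi$ of length $k\le N$. On each $W$, every $\delta$ has a measurable coefficient vector $a$ with $p_x(\delta-a(x)\cdot\varphi)=0$ a.e.

To glue these tuples we need a uniform upper bound. By Auerbach's lemma, every $k$-dimensional normed space has a basis $(v_i)$ with $\max|c_i|\le\|\sum c_iv_i\|\le\sum|c_i|$. Apply this to the norm $c\mapsto p_x(c\cdot\varphi)$, multiply the basis by $\frac32\sqrt k$, and perturb it slightly. For each $x\in W$ this gives an invertible rational matrix $A$ with

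$$|c|\le p_x\big((Ac)\cdot\varphi\big)\le2k|c|\qquad\text{for all }c\in\mathbb R^k.$$

For fixed $A$ this condition is measurable in $x$. After splitting $W$ into countably many pieces and replacing $\varphi$ by $A^{\mathsf T}\varphi$, we may assume it holds with $A=I$.

Let $X_k$ be the union of the pieces whose tuples have length $k$, with null pieces discarded. Put $\delta_i=\sum_{W\subset X_k}\chi_W\varphi^W_i$, where $\varphi^W$ is the tuple attached to $W$. This operator has norm at most $2k$ and obeys the Leibniz rule. It is weak\* continuous, because integrable functions supported on finitely many pieces are dense in $L^1(X_k)$.

By (5), each $\delta\in\mathrm{Der}(X_k)$ equals $\sum a_i\delta_i$. Any such coefficients satisfy $|a(x)|\le p_x(\delta)\le\|\delta\|$ a.e., so they are bounded and, taking $\delta=0$, unique. Thus $\delta_1,\dots,\delta_k$ is a basis. ∎

Some normalization is needed in this last proof. The arXiv text of [S1] takes an arbitrary maximal independent set as the basis. However, $x\,\frac{d}{dx}$ on $(0,1)$ forms such a set and does not generate $\frac{d}{dx}$ over $L^\infty$.
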